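# Optimal insulation in bounded measurable media: existence in every dimension and a logarithmic loss of nondegeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teixeira proved that a volume-constrained flux minimization problem governed by a $p$-degenerate elliptic operator has a solution if $n<p$ or if the medium is Hölder continuous. We remove both restrictions. An optimal set exists for every bounded measurable medium, and the cost need not be convex. The set can be taken open for all variational media and all linear media, symmetric or not. In variational media we prove nondegeneracy, density and Minkowski content estimates up to a power of a logarithm. A loss of this kind is unavoidable: we construct a medium whose unique optimal set has infinite perimeter.

## 1. The problem and the results

Let $n\ge2$, $1<p<\infty$ and $p'=p/(p-1)$. Let $D\subset\mathbb R^n$ be a bounded Lipschitz domain and put $G=\mathbb R^n\setminus\overline D$. The boundary temperature $\varphi$ is positive and Lipschitz. We extend it to a compactly supported Lipschitz function with $0\le\varphi\le M$, and with $\varphi\ge m>0$ on $\overline D$.

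The medium is a Carathéodory map $A:G\times\mathbb R^n\to\mathbb R^n$, strictly monotone in $\xi$, such that
$$A(x,\xi)\cdot\xi\ge c|\xi|^p,\qquad |A(x,\xi)|\le C|\xi|^{p-1},\qquad A(x,t\xi)=t|t|^{p-2}A(x,\xi).$$
For an open set $\Omega\supset\overline D$, let $u$ solve $\operatorname{div}A(x,\nabla u)=0$ in $\Omega\setminus\overline D$, with $u=\varphi$ on $\partial D$ and $u=0$ on $\partial\Omega$ in the Sobolev sense. Let $\mathbf n$ be the inner normal of $D$. Given $\iota>0$, the problem is
$$\text{minimize }\int_{\partial D}\Gamma\big(x,A(x,\nabla u)\cdot\mathbf n\big)\,d\mathcal H^{n-1}\quad\text{subject to }|\Omega\setminus D|\le\iota.\tag{P}$$

### 1.1. Previous results

The problem goes back to Aguilera–Alt–Caffarelli [1] and Aguilera–Caffarelli–Spruck [2]. The best result I know for (P) in inhomogeneous media is Teixeira's [15]. For convex increasing $\Gamma$, he obtains a minimizer when $n<p$ (Theorem 5.2), or when $A$ is Hölder continuous in $x$ (Theorem 7.4). In the second case he also obtains linear nondegeneracy and finite perimeter. The later extension to systems [10] concerns the $p$-Laplacian.

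For measurable coefficients, the following is known about related problems.

- Buttazzo–Dal Maso [6] give quasi-open minimizers of monotone, lower semicontinuous shape functionals in a box.
- Suppose volume has a *fixed price* instead of being constrained. Then dos Prazeres–Teixeira [9] prove linear growth estimates at the free boundary, and Buttazzo–Shrivastava [7] prove openness and finite perimeter.
- Under a *volume constraint*, Snelson–Teixeira [14] minimize the first eigenvalue of a symmetric linear operator in a box. They prove openness and the upper linear growth bound. They leave nondegeneracy and density estimates open, and ask whether such regularity may be false in discontinuous media.

### 1.2. Configurations and costs

We usually suppress $x$, and write $W(\xi)=A(\xi)\cdot\xi$ and $I(f)=\int_GW(\nabla f)$. For measurable $E\subset G$, set
$$X(E)=\{f\in W^{1,p}(\mathbb R^n):f=0\text{ a.e. off }E\},$$
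$$\mathcal K(E)=\{f\in W^{1,p}(\mathbb R^n):f=\varphi\text{ in }D,\ f=0\text{ a.e. in }G\setminus E\}.$$
Call $E$ a *configuration* if $|E|<\infty$ and $\mathcal K(E)\ne\emptyset$. By the Browder–Minty theorem it has a unique *potential* $u_E\in\mathcal K(E)$, defined by
$$\int_GA(\nabla u_E)\cdot\nabla\chi=0\qquad\text{for all }\chi\in X(E).$$

In Section 2 we define the conormal derivative $\sigma_E$ of $u_E$ as a distribution supported on $\partial D$. We show that, for a fixed distribution $\sigma_0$, it always lies in
$$\mathcal M=\{\sigma_0+\nu:\ \nu\ge0\text{ a finite measure on }\partial D\}.$$
A *cost* is a map $\Phi:\mathcal M\to(-\infty,\infty]$. Put
$$J(E)=\Phi(\sigma_E),\qquad V(s)=\inf\{J(E):|E|\le s\}.$$
We consider three classes of costs. The norm $\|\cdot\|$ is total variation.

**(Mon)** $\Phi$ is nondecreasing and lower semicontinuous in total variation, and $\Phi(\sigma_0+\nu)\to\infty$ as $\|\nu\|\to\infty$.

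**(Lip)** $\Phi$ is finite, and $a\|\nu\|\le\Phi(\sigma+\nu)-\Phi(\sigma)\le b\|\nu\|$ for all $\sigma\in\mathcal M$ and $\nu\ge0$, where $0<a\le b$.

**(Cvx)** $\Phi(\sigma)=\int_{\partial D}\Gamma(x,\sigma)$ if $\sigma\in L^1(\partial D)$, and $\Phi(\sigma)=\infty$ otherwise. Here $\Gamma$ is continuous, is convex and strictly increasing in $t$, and satisfies $\Gamma(y,t)\le C\Gamma(x,t)$ for large $t$. There is no growth restriction. For this class we also assume that $\partial D$ and $\varphi|_{\partial D}$ are $C^{1,\alpha}$. *Near $\partial D$ only*, we assume that $A$ is $C^1$ in $\xi\neq0$, with
$$D_\xi A\,\eta\cdot\eta\ge c|\xi|^{p-2}|\eta|^2,\quad |D_\xi A|\le C|\xi|^{p-2},\quad |A(x,\xi)-A(y,\xi)|\le C|x-y|^\alpha|\xi|^{p-1}.$$

Class (Cvx) is the setting of [15], with explicit hypotheses near $\partial D$ that make the pointwise flux meaningful. Class (Lip) needs no such hypotheses. It contains, for instance, the total flux with any positive Lipschitz weight.

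Both classes are contained in (Mon). If $\sigma_0\in L^1$, Fatou's lemma shows that (Mon) also contains $\int\Gamma(x,\sigma)$ for every Carathéodory $\Gamma$ that is nondecreasing in $t$ and satisfies $\Gamma\ge at-C$. No convexity is needed.

### 1.3. New results

**Theorem A.** For every $n,p,A$ and every cost in (Mon) with $V(\iota)<\infty$, the infimum $V(\iota)$ is attained. For costs in (Cvx), every optimal configuration has bounded flux.

Call $A$ *variational* if $A(x,\cdot)$ is a gradient for a.e. $x$. Then $A=D_\xi W/p$, and $u_E$ minimizes $I$ on $\mathcal K(E)$. Call $A$ *linear* if $A(x,\xi)=\mathbf A(x)\xi$, where $\mathbf A$ need not be symmetric.

**Theorem B.** Let $A$ be variational or linear, and let the cost be in (Lip) or (Cvx). For every $\iota>0$, each optimal potential $u$ is the potential of $\Omega\setminus\overline D$ for an open set $\Omega\supset\overline D$ with $|\Omega\setminus D|\le\iota$ and $u\in W_0^{1,p}(\Omega)$. In particular, (P) has a solution in every dimension.

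Put $L(r)=\log(e+1/r)$.

**Theorem C.** Let $A$ be variational and let the cost be in (Lip) or (Cvx). There are $c,C,\gamma>0$ such that every optimal potential $u$, with $\Omega=\{u>0\}$ and $d=\operatorname{dist}(\cdot,\partial\Omega)$, has the following properties.

1. $u$ is Hölder continuous, $\Omega$ is bounded, $|\Omega\setminus D|=\iota$, and $\operatorname{dist}(D,\partial\Omega)\ge c$.
2. $c\,d\,L(d)^{-\gamma}\le u\le Cd$ in $\Omega\cap\{d<c\}$.
3. For $x\in\partial\Omega$ and $r<c$,
$$|\Omega\cap B_r(x)|\ge cr^nL(r)^{-\gamma},\qquad |\{d<r\}|\le CrL(r)^\gamma.$$

Thus $\partial\Omega$ has Hausdorff and Minkowski dimension $n-1$. For costs in (Lip), one can take $\gamma=0$ whenever $V'(\iota)$ exists and is negative. Such volumes have positive measure in every interval.

**Theorem D.** Let $n=p=2$, $\varphi=1$ on $\partial D$, and $\Gamma(x,t)=t$. There are a disc $D$, a volume $\iota$, and a symmetric, bounded, uniformly elliptic measurable matrix, equal to the identity near $\partial D$, for which the optimal potential $u$ is unique and satisfies:

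- $\Omega=\{u>0\}$ has infinite perimeter;
- $u\le Cd/L(d)$ in $\Omega\setminus D$.

So linear nondegeneracy can fail at every free boundary point. Theorems C and D answer the analogue for (P) of the nondegeneracy question in [14], up to the value of $\gamma$.

**Scope.** If $A$ is neither variational nor linear, Theorem A gives a quasi-open optimizer $\{u>0\}$. It is open if $p>n$; I do not prove that it is open when $p\le n$. The results of [15] are stated for general $A$, but the proofs use that potentials minimize $I$ (see Lemma 3.2 and the proof of Theorem 7.4 there). This holds for variational $A$ and fails in general, already for nonsymmetric matrices.

### 1.4. Standard tools

We use the basic theory in [11]: Caccioppoli, Harnack and weak Harnack inequalities, local boundedness of subsolutions, and Hölder continuity up to Lipschitz boundaries. The maximum of two subsolutions is a subsolution. So is the zero extension of a nonnegative subsolution with zero boundary values. Sobolev functions are taken quasicontinuous. We also use four further facts.

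**(F1)** (Boccardo–Murat [4].) Suppose $f_k\rightharpoonup f$ in $W^{1,p}$ and the measures $\operatorname{div}A(\nabla f_k)$ are locally uniformly bounded. Then $\nabla f_k\to\nabla f$ locally in measure, and hence $A(\nabla f_k)\rightharpoonup A(\nabla f)$ in $L^{p'}$.

**(F2)** (De Giorgi classes; DiBenedetto–Trudinger [8].) Let $v\ge0$. Suppose that for all $k$ and all concentric balls $B_\rho\subset B_{\rho'}$ in $B_{2r}$,
$$\int_{B_\rho}|\nabla(k-v)^+|^p\le\frac C{(\rho'-\rho)^p}\int_{B_{\rho'}}((k-v)^+)^p+C\lambda|\{v<k\}\cap B_{\rho'}|.$$
Then, for some $q>0$,
$$\Big(r^{-n}\int_{B_{3r/2}}v^q\Big)^{1/q}\le C\big(\inf_{B_r}v+\lambda^{1/p}r\big).$$
If $v$ is also a subsolution, it is locally Hölder continuous and $\sup_{B_r}v$ obeys the same bound.

**(F3)** (Lieberman [12].) Under the hypotheses in (Cvx), bounded solutions with $C^{1,\alpha}$ Dirichlet data satisfy local $C^{1,\beta}$ estimates up to $\partial D$.

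**(F4)** If $0\le Y_{j+1}\le C^{j+1}Y_j^{1+\delta}$ with $\delta>0$, and $Y_0$ is small enough in terms of $C$ and $\delta$, then $Y_j\to0$.

## 2. Potentials and fluxes

Let $\mathcal S$ be the set of nonnegative $f\in W^{1,p}(\mathbb R^n)$ such that $f=\varphi$ in $D$, $|\{f>0\}|<\infty$, and $\mu_f:=\operatorname{div}A(\nabla f)\ge0$ in $G$. For such $f$,
$$\int\chi\,d\mu_f=-\int_GA(\nabla f)\cdot\nabla\chi\qquad\text{for }\chi\in X(G)=W^{1,p}_0(G).\tag{2.1}$$
Put $F(f)=\mu_f(G)$. If $F(f)<\infty$, define the flux on compactly supported Lipschitz functions by
$$\langle\sigma_f,\psi\rangle=\int_GA(\nabla f)\cdot\nabla\psi+\int_G\psi\,d\mu_f.$$
It is supported on $\partial D$, and $\langle\sigma_f,1\rangle=F(f)$. It equals $A(\nabla f)\cdot\mathbf n$ wherever $f$ is a $C^1$ solution up to $\partial D$. We write $\sigma_E$, $F(E)$ and $\mathcal E(E)$ for $\sigma_{u_E}$, $F(u_E)$ and $I(u_E)$.

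**Lemma 1.** Let $u=u_E$.

(a) $u\in\mathcal S$ and $u\le M$. Every $f\in\mathcal S\cap\mathcal K(E)$ satisfies $f\le u$. The function $u$ and all elements of $X(E)$ vanish $\mu_u$-a.e.

(b) For $0<t\le m$,
$$tF(E)=\int_{\{0<u<t\}}W(\nabla u),\qquad |\{0<u<t\}|\ge ct\,F(E)^{-1/(p-1)}.$$

(c) $\mathcal E(E)=\langle\sigma_E,\varphi\rangle\le C(1+F(E))$.

(d) For $0<t\le m/2$, the configuration $E_t=\{u>t\}\cap G$ satisfies $F(E_t)\le(1+Ct)F(E)$.

*Proof.* (a) The bounds and the comparison follow by testing with $u^-$, $(u-M)^+$ and $(f-u)^+$. For $0\le\zeta\in C_c^\infty(G)$, testing with $\min(\zeta,u/\varepsilon)$ gives $\int_{\{u>\varepsilon\zeta\}}A(\nabla u)\cdot\nabla\zeta\le0$. Letting $\varepsilon\to0$ gives $\mu_u\ge0$. For the last claim, apply (2.1) to $\zeta u$ and to $|\chi|$, with $\chi\in X(E)$.

(b) Apply (2.1) to $\xi_R(1-u/t)^+$, where $\xi_R\uparrow1$ are standard cutoffs. Since $u=0$ $\mu_u$-a.e., this gives the identity. Next, $\min(u,t)=t$ on $D$. The $W^{1,1}$ Sobolev inequality and Hölder's inequality therefore give
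$$ct\le\int_{\{0<u<t\}}|\nabla u|\le C(tF(E))^{1/p}|\{0<u<t\}|^{1/p'}.$$

(c) Apply (2.1) to $\varphi-u$, and then use Young's inequality.

(d) Put $\kappa=m/(m-t)$. The function $f=\kappa(u-t)^+$ is the potential of $E_t$ for the boundary datum $\kappa(\varphi-t)\ge\varphi$. By (b), applied to $f$ and to $u$, we have $\mu_f(G)=\kappa^{p-1}F(E)$.

Since $\min(f,\varphi)\in\mathcal K(E_t)$, the potential $v=u_{E_t}$ exists. By comparison, $z=f-v\ge0$. For $0\le\zeta\in C_c^\infty(G)$, test both equations with $\zeta\min(z/\varepsilon,1)\in X(E_t)$. Monotonicity gives, as $\varepsilon\to0$,
$$\int(A(\nabla f)-A(\nabla v))\cdot\nabla\zeta\le0.$$
Thus $\mu_v\le\mu_f$. ∎

Fix a ball $B^0\supset\overline D$. Let $h$ solve the equation in $B^0\setminus\overline D$, with $h=\varphi$ on $\overline D$ and $h=M$ on $\partial B^0$. Define $\sigma_0=\sigma_h$, using test functions supported in $B^0$.

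**Lemma 2.** If $f\le g$ belong to $\mathcal S$ and $F(f)<\infty$, then $F(g)<\infty$ and $\sigma_f\ge\sigma_g\ge\sigma_0$.

*Proof.* We use a Kato-type test function. Put $z=g-f$ and $Z=A(\nabla g)-A(\nabla f)$. Let $\psi\ge0$ be a test function, and let $\zeta\in C_c^\infty(G)$ with $0\le\zeta\le1$. Then
$$\chi=\psi\big[1-(1-\zeta)(1-z/\varepsilon)^+\big]$$
belongs to $X(G)$, and $\psi\zeta\le\chi\le\psi$. By (2.1),
$$\int\psi\,d\mu_f-\int\psi\zeta\,d\mu_g\ge\int Z\cdot\nabla\chi.$$
We have $Z\cdot\nabla z\ge0$, and $Z=0$ a.e. on $\{z=0\}$. So the lower limit of the right side as $\varepsilon\to0$ is at least $\int Z\cdot\nabla\psi$.

Let $\zeta\uparrow1$. Taking $\psi=\xi_R$ shows that $F(g)<\infty$, and general $\psi$ gives $\sigma_f\ge\sigma_g$. Finally, $g\le M$ by Lemma 1(a), so $g\le h$ in $B^0$. The same argument gives $\sigma_g\ge\sigma_0$. ∎

Nonnegative distributions are measures, so all fluxes lie in $\mathcal M$. For $E\subset E'$, Lemmas 1 and 2 give
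$$\sigma_E\ge\sigma_{E'},\qquad\|\sigma_E-\sigma_{E'}\|=F(E)-F(E')\asymp\mathcal E(E)-\mathcal E(E'),\tag{2.2}$$
with constants depending only on $m$ and $M$.

Replacing $E$ by $\{u_E>0\}\cap G$ does not change its potential. Also, the proofs of Lemma 1(a),(b) show that the usual $W_0^{1,p}$ potential of an open competitor $\Omega$ in (P) lies in $\mathcal S$ and has finite $F$. Its flux is therefore at least $\sigma_{\Omega\setminus\overline D}$. Hence $V(\iota)$ is a lower bound for (P), and the open set in Theorem B does solve (P).

## 3. Existence and a bound on the price of volume

The next lemma is in the spirit of [6]. Convexity is unnecessary because taking a maximum makes the fluxes converge in total variation.

**Lemma 3.** Assume (Mon). If $|E_k|$ and $J(E_k)$ are bounded, there are a subsequence and a configuration $E$ such that $|E|\le\liminf|E_k|$ and $J(E)\le\liminf J(E_k)$.

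*Proof.* The masses $F(E_k)$ are bounded. By Lemma 1, $u_k=u_{E_k}$ is bounded in $W^{1,p}(\mathbb R^n)$. A subsequence converges weakly and a.e. to some $u$. By Fatou's lemma, $E=\{u>0\}\cap G$ satisfies the volume inequality. By (F1), $u\in\mathcal S$, so $u\le U:=u_E$.

The functions $g_k=\max(u_k,U)\in\mathcal S$ converge weakly to $U$. Lemma 2 gives $\sigma_{g_k}\le\sigma_{E_k}$ and $\sigma_{g_k}\le\sigma_E$. By (F1), $\mu_{g_k}\to\mu_U$ as distributions in $G$, so $F(U)\le\liminf F(g_k)$. Consequently
$$\|\sigma_E-\sigma_{g_k}\|=F(U)-F(g_k)\to0.$$
It follows that $\Phi(\sigma_E)\le\liminf\Phi(\sigma_{g_k})\le\liminf\Phi(\sigma_{E_k})$. ∎

Since $J\ge\Phi(\sigma_0)$, this proves the first assertion of Theorem A.

The next proof adapts the penalization and level-set argument of [5, 14].

**Lemma 4.** Assume (Lip) and fix $s_0>0$. Put $F_*=\langle\sigma_0,1\rangle+(V(s_0)-\Phi(\sigma_0))/a$. Then
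$$0\le V(s)-V(s')\le Cb\,F_*^{p'}(s'-s)\qquad(s_0\le s\le s'),$$
where $C$ does not depend on the cost.

*Proof.* By Lemma 3, $J(E)+\Lambda(|E|-s)^+$ has a minimizer $E$. We may assume $E=\{u>0\}\cap G$, where $u=u_E$. Since $J(E)\le V(s_0)$, we have $F(E)\le F_*$.

Suppose $|E|>s$. Then $|E_t|>s$ for small $t$. By minimality and Lemma 1(b),(d),
$$c\Lambda tF_*^{-1/(p-1)}\le\Lambda|E\setminus E_t|\le J(E_t)-J(E)\le CbtF_*.$$
This is impossible if $\Lambda=C'bF_*^{p'}$ with $C'$ large. For this $\Lambda$ the penalized minimum is therefore $V(s)$, and so $V(s)\le V(s')+\Lambda(s'-s)$. ∎

## 4. Convex costs reduce to Lipschitz costs

In this section we assume (Cvx). Away from $\partial D$, the medium is arbitrary. By (F3), $\sigma_0$ is a continuous function and $V(\iota)<\infty$. Write $\Delta(x,r)=\partial D\cap B_r(x)$.

**Lemma 5.** There are $\ell_*,C>0$ and $\beta\in(0,1)$ with the following property. If $x\in\partial D$, $\ell\le\ell_*$ and $E\supset B_\ell(x)\cap G$, then $\sigma_E$ is continuous on $\Delta(x,\ell/4)$, and there
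$$|\sigma_E(y)-\sigma_E(x)|\le C(|y-x|/\ell)^\beta\,(1+|\sigma_E(x)|).$$

*Proof.* We have $u_E\le h$, and $h$ is Lipschitz near $\partial D$. So for a suitable $C_0$, the function $z=\varphi(x)+C_0\ell-u_E$ is a nonnegative solution in $B_\ell(x)\cap G$. Its values on $\partial D$ are at most $C\ell$. Put $S=1+z(x-\ell\mathbf n(x)/8)/\ell$.

Harnack chains give $z\le CS\ell\,(\ell/\operatorname{dist}(\cdot,\partial D))^{N}$ in $B_{3\ell/4}(x)\cap G$, for some $N$. Apply local boundedness, with exponent $1/(2N)$, to the zero extension of $(z-C\ell)^+$. This gives $z\le CS\ell$ in $B_{\ell/2}(x)\cap G$.

By (F3), $Z(y)=z(x+\ell y)/(S\ell)$ is uniformly bounded in $C^{1,\beta}$ up to the boundary in $B_{1/4}$. After decreasing $\beta$, this proves the estimate with $S^{p-1}$ in place of $1+|\sigma_E(x)|$.

It remains to show that $S^{p-1}\le C(1+|\sigma_E(x)|)$ for small $\ell$. Otherwise there is a sequence with $\ell\to0$, $S\to\infty$ and $\sigma_E(x)/S^{p-1}\to0$. A subsequence of the functions $Z$ converges in $C^1$, after flattening the boundary. The limit $Z_\infty$ is a nonzero nonnegative solution of $\operatorname{div}A(x_\infty,\nabla Z_\infty)=0$ in a half-ball. It vanishes on the flat boundary and has zero conormal derivative at $0$. By coercivity, $\nabla Z_\infty(0)=0$.

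This contradicts Hopf's lemma. The usual radial barrier applies here because the limit operator is independent of $x$ and $|\xi|^{2-p}D_\xi A$ is uniformly elliptic. ∎

**Proposition 6.** For each $\iota$, there is a cost in (Lip) with the same optimal configurations at volume $\iota$ as $\Phi$. Their fluxes are bounded.

*Proof.* **Truncation.** For large $T$, let $\Gamma_T=\Gamma$ for $t\le T$, and continue it affinely with slope $\partial_t^-\Gamma(x,T)$. Set
$$b_T=\sup_x\partial_t^-\Gamma(x,T),\qquad\Phi_T(\sigma)=\int_{\partial D}\Gamma_T(x,\sigma^{\rm ac})+b_T\|\sigma^{\rm sing}\|.$$
Then $\Phi_T\le\Phi$. Moreover $\Phi_T$ is in (Lip), with $b=b_T$ and with $a$ independent of $T$. Hence $F_*$ in Lemma 4, with $s_0=\iota$, is bounded independently of $T$.

It suffices to find $T$ such that every $\Phi_T$-optimal flux satisfies $\sigma\le T$. Indeed, $\Phi_T=\Phi$ on such fluxes, so the two minima and their minimizers then agree.

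**Choice of $T$.** Put
$$H(t)=\max_x\Gamma(x,t),\quad N=\frac{8n}\beta,\quad\delta=\frac1{2(n-1)(N+1/\beta)},\quad\kappa(\tau)=H(\tau)^{-\delta}.$$
There are arbitrarily large $\tau$ with $H(e^{3\kappa(\tau)}\tau)\le2H(\tau)$. This is Borel's growth argument. If it failed, the sequence $\tau_{j+1}=e^{3\kappa(\tau_j)}\tau_j$, started at a large $\tau_0$, would satisfy $H(\tau_j)\ge2^jH(\tau_0)$. Then $\sum\kappa(\tau_j)<\infty$, so $\tau_j$ would be bounded, which is absurd.

Fix such a large $\tau$, and put $\kappa=\kappa(\tau)$ and $T=e^{2\kappa}\tau$. The constants below do not depend on $\tau$. By convexity, $b_T\le2H(\tau)/(\kappa\tau)$. On $[\tau,\infty)$, the slopes of $\Gamma_T$ are at least
$$\frac{\Gamma(x,\tau)-\Gamma(x,0)}\tau\ge\frac{cH(\tau)}\tau\ge c\kappa b_T.$$

Let $E$ be $\Phi_T$-optimal, with flux $\sigma$, and fix $x\in\partial D$. Let $\sigma_\ell\le\sigma$ be the flux of $E\cup(B_\ell(x)\cap G)$. Lemma 4 gives $\Phi_T(\sigma)-\Phi_T(\sigma_\ell)\le Cb_T\ell^n$. So if $k\ge\tau$ and $\sigma_\ell\le k$ on $\Delta(x,\rho)$, the measure $(\sigma-k)^+$ satisfies
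$$(\sigma-k)^+(\Delta(x,\rho))\le C\kappa^{-1}\ell^n.\tag{4.1}$$

**Initial scale.** Put $\ell_0=\kappa^N$. We claim that $\sigma_{\ell_0}(x)\le e^\kappa\tau$. If not, Lemma 5 gives $\sigma_{\ell_0}\ge\tau$ on $\Delta(x,c\kappa^{1/\beta}\ell_0)$. Then
$$V(\iota)\ge\Phi_T(\sigma_{\ell_0})\ge cH(\tau)\kappa^{(n-1)(N+1/\beta)}-C=cH(\tau)^{1/2}-C,$$
which is false for large $\tau$.

**Iteration.** Put
$$\theta_j=\ell_j^{1/(4n)},\qquad \ell_{j+1}=\theta_j\ell_j,\qquad q_j=\max(\sigma_{\ell_j}(x),e^\kappa\tau).$$
Fluxes are bounded below by $\min\sigma_0$, so Lemma 5 gives
$$\sigma_{\ell_j}\le k_j:=(1+C\theta_j^\beta)q_j\quad\text{on }\Delta(x,\ell_{j+1}).$$
Average (4.1) over $\Delta(x,\theta_j\ell_{j+1})$ and use $\sigma_{\ell_{j+1}}\le\sigma$. We find a point $y$ in this set with
$$\sigma_{\ell_{j+1}}(y)\le k_j+C\kappa^{-1}\ell_j\theta_j^{-2(n-1)}\le k_j+C\kappa^{-1}\ell_j^{1/2}\le k_j+C\theta_j^\beta.$$
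Lemma 5 at scale $\ell_{j+1}$ now yields $q_{j+1}\le(1+C\theta_j^\beta)q_j$. Since $\sum_j\theta_j^\beta\le C\kappa^2$, we get $k_j\le e^{\kappa+C\kappa^2}\tau\le T$ for all $j$.

By (4.1), $(\sigma-T)^+(\Delta(x,\ell_{j+1}))\le C\kappa^{-1}\ell_j^n$ for every $x$ and $j$. Cover $\partial D$ by $C\ell_{j+1}^{1-n}$ such sets and let $j\to\infty$. This gives $(\sigma-T)^+=0$. ∎

Theorem A is now proved. **In Sections 5–7 we may, and do, assume (Lip).** Then (2.2) gives
$$J(E)-J(E')\asymp F(E)-F(E')\asymp\mathcal E(E)-\mathcal E(E')\qquad(E\subset E').\tag{4.2}$$

## 5. Variational media: openness

Let $A$ be variational. Let $u$ be any optimal potential for a volume $s\in[\iota/2,\iota]$, and let $E=\{u>0\}\cap G$. All constants in this section and the next are uniform in $s$ and $u$. Since $J(E)\le V(\iota/2)$ and $|E|\le\iota$, Lemma 1 gives $c\le F(E)\le C$ and $I(u)\le C$.

Suppose $f\in W^{1,p}(\mathbb R^n)$ satisfies $f\ge u$, with $f=u$ in $D$ and outside some ball of radius $R$. Put $\varepsilon_f=|\{f>0=u\}|$. The configuration $E'=\{f>0\}\cap G$ has $\mathcal E(E')\le I(f)$. By (4.2) and Lemma 4,
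$$I(u)-I(f)\le C\big(V(s)-V(s+\varepsilon_f)\big)\le\lambda_0\varepsilon_f\tag{5.1}$$
for a constant $\lambda_0$.

Let $\lambda(R)\in[0,\lambda_0]$ be the least constant such that $I(u)-I(f)\le\lambda(R)\varepsilon_f$ for all such $f$. It is nondecreasing in $R$.

Take $f=u+\xi(k-u)^+$, where $\xi$ is a cutoff between $B_\rho$ and $B_{\rho'}$, and $\rho'\le R$. This is allowed if $B_{\rho'}\subset G$, or if $k\le m$. With $v=(k-u)^+$, we get
$$\int_{B_\rho}|\nabla v|^p\le C\int_{B_{\rho'}\setminus B_\rho}|\nabla v|^p+\frac C{(\rho'-\rho)^p}\int_{B_{\rho'}}v^p+C\lambda(R)|\{u<k\}\cap B_{\rho'}|.$$
Hole filling removes the first term on the right. Thus (F2) applies to $u$ in balls contained in $G$, and to $\min(u,m)$ in all balls.

In particular, $u$ is locally Hölder continuous in $G$. In a small ball centered on $\partial D$, we have $\min(u,m)=m$ on a fixed fraction of the ball. So (F2) gives $\inf_{B_r}u\ge c-Cr$. Hence there are $c_0\in(0,m)$ and $r_0\in(0,1)$ such that
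$$u\ge c_0\quad\text{on }\{\operatorname{dist}(\cdot,D)<r_0\}.\tag{5.2}$$
In this collar $u$ solves the equation, so it is Hölder continuous up to $\partial D$. Therefore $\Omega=\{u>0\}$ is open, contains $\overline D$, and $u\in W_0^{1,p}(\Omega)$. This proves Theorem B for variational media.

Applying (F2) at a zero $y$ of $u$ also gives
$$\sup_{B_r(y)}u\le C\lambda(R)^{1/p}r\qquad(2r\le R\le r_0).\tag{5.3}$$

## 6. Variational media: proof of Theorem C

Nondegeneracy requires a *lower* bound on the marginal value of volume. Domain variations are not available in a measurable medium. Instead we compare $\lambda$ at two scales: material added in a ball is paid for by removing a much thinner layer along the whole free boundary.

**Lemma 7.** There are $r_1,C_1,c>0$ with the following property. Let $r\le R\le r_1$, and let $B$ be a ball of radius $R$ meeting $\{u=0\}$. If $\lambda(r)\le\lambda\le\lambda_0$ and $0<t\le\lambda^{1/p}r$, then
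$$|\{0<u\le C_1t\}\setminus B|\ge ct/\lambda.$$

*Proof.* Choose $r_1\le r_0/10$ so small that $t<c_0$. By (5.3), $u\le CR$ on $4B$. Test the equation with $\xi\min(u,t)$, where $\xi$ is a cutoff between $2B$ and $3B$. Together with Caccioppoli's inequality, this gives
$$\int_{2B\cap\{u<t\}}W(\nabla u)\le\frac{Ct}R\int_{3B}|\nabla u|^{p-1}\le CtR^{n-1}.$$
For small $r_1$, Lemma 1(b) therefore gives $\int_PW(\nabla u)\ge ct$, where $P=\{0<u<t\}\setminus2B$.

For $x\in P$, put $\rho_x=\min(d(x),r/2)/10$. Then $u(x)\le C\lambda^{1/p}\rho_x$. This follows from (5.3) if $d(x)\le r/2$, and from $u(x)<t$ otherwise.

By (5.2), $B_{10\rho_x}(x)\subset\Omega\cap G$. Harnack's inequality gives $0<u\le C_1u(x)$ on $B_{6\rho_x}(x)$. Caccioppoli's inequality then gives
$$\int_{B_{5\rho_x}(x)}W(\nabla u)\le C\lambda\rho_x^n.$$
By Vitali's lemma, choose disjoint balls $B_{\rho_x}(x)$ whose fivefold dilates cover $P$. These balls lie in $\{0<u\le C_1t\}\setminus B$. Summing the last estimate proves the lemma. ∎

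Taking $R=r$ and $t=\lambda^{1/p}r$ gives $\iota\ge cr\lambda^{-1/p'}$ for every admissible $\lambda>0$. Thus
$$\lambda(r)\ge cr^{p'}\qquad(r\le r_1).\tag{6.1}$$

Fix a Lipschitz function $0\le\zeta\le1$ with $\zeta=0$ on $D$ and $\zeta=1$ where $\operatorname{dist}(\cdot,D)\ge r_0/2$. Suppose that $f\ge u$, that $f=u$ where $\operatorname{dist}(\cdot,D)<r_0/2$, and that $0<t<c_0$. Then $(f-t\zeta)^+\in\mathcal K(\{f>t\}\cap G)$. Since $|D_\xi W|\le C|\xi|^{p-1}$, we obtain
$$\mathcal E(\{f>t\}\cap G)\le I((f-t\zeta)^+)\le I(f)+Ct.\tag{6.2}$$

**Lemma 8.** There are $r_2,c,\gamma>0$ such that $\lambda(r)\ge cL(r)^{-\gamma}$ for $r\le r_2$.

*Proof.* Let $R\le r_2$, $r=R^{3/2}$ and $\lambda=\lambda(r)$. Let $f$ be a competitor in the definition of $\lambda(R)$, with ball $B$. If $\varepsilon_f=0$, then $I(u)\le I(f)$. Otherwise $B$ meets $\{u=0\}$.

Apply Lemma 7 with $t=C_2\lambda\varepsilon_f$, where $C_2$ is large. This is allowed for small $r_2$, because $\varepsilon_f\le CR^n$ and $n\ge2$. With $t'=C_1t<c_0$, we get
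$$|\{0<u\le t'\}\setminus B|\ge\varepsilon_f.$$
Put $E_1=\{u>t'\}\cap G$ and $E_2=\{f>t'\}\cap G$. Then $E_1\subset E\cap E_2$ and $|E_2|\le s$. By optimality, (4.2), (6.2) and $\mathcal E(E_1)\ge I(u)$,
$$\begin{aligned}0\le J(E_2)-J(E)&=[J(E_1)-J(E)]-[J(E_1)-J(E_2)]\\&\le Ct'-c\,\big(I(u)-I(f)-Ct'\big).\end{aligned}$$
Hence $I(u)-I(f)\le C\lambda\varepsilon_f$. We have proved that, for some $C_3>1$,
$$\lambda(R)\le C_3\,\lambda(R^{3/2})\qquad(R\le r_2).$$
Iterating from $r_2$ and using (6.1) gives $\lambda\big(r_2^{(3/2)^k}\big)\ge cC_3^{-k}$. Since $\lambda$ is monotone, the lemma follows with $\gamma=\log C_3/\log(3/2)$. ∎

**Proposition 9.** For $0<\varepsilon<\iota$,
$$V(\iota-\varepsilon)-V(\iota)\ge c\,\varepsilon L(\varepsilon)^{-\gamma}.\tag{6.3}$$

*Proof.* Since $V$ is monotone, we may assume $\varepsilon\le\iota/2$. Take any $\eta>2(V(\iota-\varepsilon)-V(\iota))/\varepsilon$. Let $s$ minimize the continuous function $V(s)+\eta s$ on $[\iota-\varepsilon,\iota]$. Then
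$$V(\iota)+\eta s\le V(\iota-\varepsilon)+\eta(\iota-\varepsilon)\le V(\iota)+\eta(\iota-\varepsilon/2),$$
so $s\le\iota-\varepsilon/2$. Hence $V(s)-V(s+\varepsilon')\le\eta\varepsilon'$ for $0\le\varepsilon'\le\varepsilon/2$.

For an optimal potential at volume $s$, (5.1) now gives $\lambda(r)\le C\eta$ whenever $|B_r|\le\varepsilon/2$. Lemma 8 yields $\eta\ge cL(\varepsilon)^{-\gamma}$. ∎

*Proof of Theorem C.* Let $u$ be optimal at volume $\iota$. By (6.3), $|\Omega\setminus D|=\iota$. If $0\le f\le u$, $f=\varphi$ in $D$, and $\varepsilon=|\{u>0=f\}|>0$, then (4.2) and (6.3) give
$$\varepsilon L(\varepsilon)^{-\gamma}\le C\big(I(f)-I(u)\big).\tag{6.4}$$
Taking $f=(u-t\zeta)^+$ and using (6.2), we get
$$|\{0<u\le t\}|\le CtL(t)^\gamma\qquad(t<c_0).\tag{6.5}$$

Next we iterate a comparison of Alt–Caffarelli type [3]. Let $x\in\overline\Omega$ and $r\le1$, with $B_r(x)\subset G$. Put
$$\rho_j=\tfrac r2(1+2^{-j}),\quad S_j=r^{-1}\sup_{B_{\rho_j}(x)}u,\quad\theta_j=r^{-n}|\Omega\cap B_{\rho_j}(x)|,\quad Y_j=L(r)^\gamma S_j^p\theta_j.$$
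Let $\xi$ be radial, equal to $0$ on $B_{\rho_{j+1}}(x)$, and increasing linearly to $1$ on $\partial B_{\rho_j}(x)$. Use (6.4) with $f=\min(u,rS_j\xi)$ in $B_{\rho_j}(x)$ and $f=u$ elsewhere. Here $\varepsilon=\theta_{j+1}r^n$ and $I(f)-I(u)\le C2^{jp}S_j^p\theta_jr^n$.

Since $L(\theta r^n)^\gamma\le CL(r)^\gamma\theta^{-1/2}$ for $\theta\le|B_1|$, we obtain $\theta_{j+1}^{3/2}\le C2^{jp}Y_j$. Local boundedness of subsolutions gives $S_{j+1}^p\le C2^{jn}S_j^p\theta_j$. Hence
$$Y_{j+1}\le C^{j+1}Y_j^{5/3}.$$
But $Y_j\not\to0$, because $u\not\equiv0$ in $B_{r/2}(x)$. By (F4), $Y_0\ge c$, that is,
$$\Big(\frac1r\sup_{B_r(x)}u\Big)^p\,\frac{|\Omega\cap B_r(x)|}{r^n}\ge cL(r)^{-\gamma}.\tag{6.6}$$

With $r=1$, this shows that $|\Omega\cap B_1(x)|\ge c$ for all $x\in\Omega$ far from $D$. So $\Omega$ is bounded, which completes part 1.

With $r=d(x)/2$, (6.6) and Harnack's inequality give the lower bound in part 2. The upper bound is (5.3).

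For $x\in\partial\Omega$, (6.6) and (5.3) give the density bound. Moreover $\Omega\cap B_r(x)\subset\{0<u\le Cr\}$. By (6.5), a disjoint family of balls of radius $r$ centered on $\partial\Omega$ therefore has at most $Cr^{1-n}L(r)^{2\gamma}$ members. This proves part 3, after enlarging $\gamma$.

Finally, $V$ is locally Lipschitz by Lemma 4 and strictly decreasing by (6.3). So $V'<0$ on a subset of positive measure of every interval. At such a volume, (6.3) holds with $\gamma=0$, and so do all its consequences above. ∎

## 7. Linear media without symmetry

We now finish the proof of Theorem B. Let $A=\mathbf A\xi$, let $E$ be optimal, and put $u=u_E$. Let $w$ be the potential of $E$ for the matrix $\mathbf A^T$ and the datum $1$ on $D$. For $E'\supset E$, denote the corresponding potentials by $u'\ge u$ and $w'\ge w$.

By (2.1) and Lemma 1(a),
$$F(E)=\int_G\mathbf A\nabla u\cdot\nabla w'+\int w'\,d\mu_u,\qquad F(E')=\int_G\mathbf A\nabla u'\cdot\nabla w'.$$
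The two gradient integrals agree, since $u'-u\in X(E')$. Lemma 4 and (4.2) therefore give
$$\int w'\,d\mu_u=F(E)-F(E')\le C|E'\setminus E|.\tag{7.1}$$

Define the open set
$$\Omega=\{x:\ |B_r(x)\cap(G\setminus E)|=0\text{ for some }r>0\}.$$
It contains $D$, and $\Omega\cap G\subset E$ up to a null set. Put $u^*(x)=\lim_{r\to0}\operatorname{ess\,sup}_{B_r(x)}u$, and define $w^*$ likewise.

**Step 1: $\Omega$ contains $\partial D$ and every $x\in G$ with $u^*(x)w^*(x)>0$.**

Fix such a point $x$ and a small $r$. Put
$$\rho_j=\tfrac r2(1+2^{-j}),\qquad K_j=B_{\rho_j}(x)\cap(G\setminus E),\qquad E'=E\cup K_j.$$
There is $c_x>0$, independent of $r$ and $j$, such that
$$u',\,w'\ge\alpha_j:=c_xC^{-j}\quad\text{on }B_{\rho_{j+1}}(x).$$
For $x\in G$, this follows from Harnack chains of length $O(j+1)$, since $u'$ and $w'$ are solutions in $B_{\rho_j}(x)$. For $x\in\partial D$, extend $\mathbf A$ by the identity in $D$. Then use weak Harnack chains for the supersolutions $\min(u',m)$ and $w'$, which equal $m$ and $1$ on $D$.

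Let $\mathcal C=\{\chi\in X(E'):\chi\ge1\text{ a.e. on }K_{j+1}\}$. This closed convex set contains $(u'-u)/\alpha_j$. By Stampacchia's theorem, there is $z\in\mathcal C$ with
$$\int\mathbf A\nabla(\chi-z)\cdot\nabla z\ge0\qquad\text{for all }\chi\in\mathcal C.$$
Taking $\chi=\min(z,w'/\alpha_j)$ and using the equation for $w'$ gives $\alpha_jz\le w'$. Taking $\chi=(u'-u)/\alpha_j$ then gives
$$\int w'\,d\mu_u\ge\alpha_j\int z\,d\mu_u=\alpha_j\int\mathbf A\nabla(u'-u)\cdot\nabla z\ge c\alpha_j^2\int|\nabla z|^2\ge c\alpha_j^2|K_{j+1}|^{2/q}.$$
The last step is Sobolev's inequality with a fixed exponent $q>2$; note that $|E'|$ is bounded.

By (7.1), $|K_{j+1}|\le C_x^{j+1}|K_j|^{q/2}$. For small $r$, (F4) gives $|K_j|\to0$. Hence $x\in\Omega$. In particular, $uw=0$ quasi-everywhere outside $\Omega$.

**Step 2: $u\in H_0^1(\Omega)$.**

As in Moser's logarithmic estimate, test the equation for $w$ with $u^2\big((w+\varepsilon)^{-1}-(1+\varepsilon)^{-1}\big)\in X(E)$. This gives
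$$\int\frac{u^2|\nabla w|^2}{(w+\varepsilon)^2}\le C\int|\nabla u|^2.$$
So $v_\varepsilon=\varepsilon u/(w+\varepsilon)$ is bounded in $H^1$. It converges weakly to $v=u\mathbf 1_{\{w=0\}}\in X(E)$, and $\nabla v=\mathbf 1_{\{w=0\}}\nabla u$. Testing the equation for $u$ with $v$ shows that $v=0$.

Thus $u$ is the weak limit of the functions $uw/(w+\varepsilon)$, which belong to $H_0^1(\Omega)$ by Step 1. Hence $u\in H_0^1(\Omega)$. Since $\Omega\cap G\subset E$ up to a null set, $u$ is the potential of $\Omega\cap G$, and $|\Omega\setminus D|\le\iota$. ∎

## 8. Proof of Theorem D

We use standard facts about planar quasiconformal maps [13]: compactness, invariance of the Dirichlet space, and positive lower density of both sides of a quasicircle. Write $z=x+iy$.

**A slowly snowflaking map.** Choose $a_0\in(0,1)$ so that one period of the curve $y=a_0\sin2\pi x$ has length $2$. Its parametrization with constant speed $2$ is real analytic, so it extends conformally to a thin strip. Extend it further to a smooth diffeomorphism $g$ of $\mathbb C$ such that:

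- $g(0)=0$ and $g(z+1)=g(z)+1$;
- $g(z)=z$ for $|y|\ge1$;
- $g$ is holomorphic for $|y|<\eta$, and $|g'|=2$ on $\mathbb R$.

Let $r_k=Q^{-2^k}$, where $Q$ is an integer so large that $r_1<\eta/2$. Put
$$\Sigma_k=\{|y|<r_k\},\qquad g_k(z)=r_kg(z/r_k),\qquad f_k=g_1\circ\dots\circ g_k.$$
The map $g_k$ preserves $\Sigma_k$ and is the identity outside it. On $\Sigma_{k+1}$ it is holomorphic, with $|g_k'|=2(1+O(r_k))$. Hence $f_k$ is holomorphic on $\Sigma_{k+1}$, with $|f_k'|\asymp2^k$.

At each point, at most one factor of $f_k$ fails to be conformal. So the $f_k$ are uniformly quasiconformal. Also $|f_k-f_{k-1}|\le C2^kr_k$. They therefore converge to a quasiconformal map $f$, and $f=f_k$ outside $\Sigma_{k+1}$. It follows that
$$\text{both singular values of }Df\text{ are}\asymp L(|y|)\quad\text{for }0<|y|\le1.\tag{8.1}$$

For $j\ge k+1$, the map $g_j$ fixes $r_{k+1}\mathbb Z$ pointwise, so $f=f_k$ on this set. By Koebe's theorem, consecutive points of the set have images at distance at least $c2^kr_{k+1}$. Thus $f([0,1])$ has length at least $c2^k$ for every $k$, so its length is infinite.

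**The medium.** The map $\Psi=\exp(-2\pi if)$ sends the cylinder $\mathbb C/\mathbb Z$ onto $\mathbb C\setminus\{0\}$. Put
$$D=B_{e^{-2\pi}}=\Psi(\{y<-1\})\cup\{0\},\qquad\Omega=\Psi(\{y<0\})\cup\{0\},\qquad\iota=|\Omega\setminus D|.$$
The curve $\partial\Omega$ is a quasicircle of infinite length. It coincides with the measure-theoretic boundary of $\Omega$, so $\Omega$ has infinite perimeter.

Let $\omega=1$ for $y<0$ and $\omega=N$ for $y>0$, where $N$ is a large constant. Define
$$\mathbf A\circ\Psi=\omega\,\frac{D\Psi\,D\Psi^T}{\det D\Psi}.$$
This matrix is symmetric, bounded and uniformly elliptic, and it is the identity near $\partial D$.

In cylinder coordinates, the energy is $I(v)=\int_{\{y>-1\}}\omega|\nabla v|^2$. Volume has density $\varrho=\det D\Psi\ge c$, and $\varrho\asymp L(|y|)^2$ for $|y|\le1$. By Lemma 1(c), the total flux equals the energy. We show that $u=(-y)^+$ is the unique optimal potential.

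**Optimality.** Let $v$ be the potential of any configuration of volume at most $\iota$, in cylinder coordinates. Put
$$P=\{y>0,\ v>0\},\qquad Z=\{-1<y<0,\ v=0\},\qquad s=\int_Z\varrho\le\iota.$$
The volume constraint gives $\int_P\varrho\le s$. Expanding the square, we find
$$I(v)-I(u)=\int_{\{-1<y<0\}}|\nabla(v-u)|^2-2\int_{\{y=0\}}v+N\int_P|\nabla v|^2.\tag{8.2}$$
If $s=0$, then $P$ is null and (8.2) is positive unless $v=u$. Now let $s>0$. The constants below do not depend on $N$.

The first term in (8.2) is at least $|Z|$. Since $s\le C\int_0^{|Z|}L^2\le C|Z|L(|Z|)^2$, we have
$$|Z|\ge cs/L(s)^2.$$

We claim that there is $P'\subset P$ with
$$|P'|\le Cs/L(s)^2,\qquad\int_{\{y=0\}}v\le C\int_{P'}|\nabla v|.\tag{8.3}$$
Note that $|P|\le Cs$. If $s$ is larger than a fixed small constant, take $P'=P$ and integrate along vertical lines.

Otherwise choose $\ell\asymp\sqrt s$ with $1/\ell\in\mathbb N$ and $\ell^2\ge2|P|$, and put $P'=P\cap\{y<\ell\}$. The first bound in (8.3) holds because $\varrho\ge cL(s)^2$ on $P'$. For the second, divide $\{0<y<\ell\}$ into squares of side $\ell$. The function $v$ vanishes on at least half of each square, so the $L^1$ trace and Poincaré inequalities apply on each of them. Summing proves (8.3).

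By (8.3) and Young's inequality, $2\int_{\{y=0\}}v\le N\int_P|\nabla v|^2+C|P'|/N$. Hence, for large $N$,
$$I(v)-I(u)\ge\Big(c-\frac CN\Big)\frac s{L(s)^2}>0.$$
The potential of $\Omega\setminus\overline D$ has energy at most $I(u)$, so it equals $u$. It is therefore the unique optimal potential.

**Degeneracy.** Let $-1<y<0$. Applying (8.1) on the disc $B_{|y|/2}(z)$ gives $d(\Psi(z))\ge c|y|L(|y|)$. Thus $d\ge c\,uL(u)$ in $\Omega\setminus D$. In particular $u\le Cd$, so $L(u)\ge cL(d)$. Therefore $u\le Cd/L(d)$. ∎
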